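\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\Ga}{\Gamma(G,\mathcal A)}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{\hookrightarrow_h}
\newcommand{\oG}{\overline G}
\newcommand{\oX}{\overline X}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Interpolation and small cancellation\\ in acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hull's small cancellation theorem provides quotients of an acylindrically hyperbolic group $G$ which are injective on a given ball and send a finite set $T$ into the image of a suitable subgroup $S$. We give a necessary and sufficient condition for this to be possible when $T$ is an arbitrary subset and $S$ is an arbitrary non-elementary subgroup. The quotient can always be chosen to act acylindrically on its Cayley graph with respect to the image of the original generating set. The main tool is an interpolation theorem: every function on a ball becomes a word map in some quotient. As applications, we remove the countability assumptions from results on common quotients, SQ-universality and Frattini subgroups.
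\end{abstract}

\tableofcontents

\section{Introduction}

Small cancellation theory over hyperbolic groups, proposed by Gromov \cite{Gro} and established by Olshanskii \cite{Ols}, allows one to force prescribed elements into a prescribed subgroup without losing negative curvature. It was extended to relatively hyperbolic groups by Osin \cite{Osi10} and to acylindrically hyperbolic groups by Hull \cite{Hull}. To state Hull's theorem, write $B_\A(N)$ for the ball of radius $N$ about $1$ in the word metric of a possibly infinite generating set $\A$.

\begin{defn}
A generating set $\A$ of $G$ is \emph{acylindrical} if the Cayley graph $\Ga$ is hyperbolic and $G$ acts acylindrically on it. A subgroup $S\le G$ is \emph{suitable with respect to $\A$} if $\A$ is acylindrical, $S$ acts non-elementarily on $\Ga$, and $S$ normalizes no non-trivial finite subgroup of $G$.
\end{defn}

\begin{thm}[{\cite[Theorems 1.5 and 7.1]{Hull}}]\label{hull}
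Let $S\le G$ be suitable with respect to $\A$, let $T\subseteq G$ be finite, and let $N\in\N$. There is an epimorphism $\gamma\colon G\to\oG$ such that $\gamma$ is injective on $B_\A(N)$, $\gamma(T)\subseteq\gamma(S)$, the subgroup $\gamma(S)$ is suitable with respect to some $\A'\supseteq\gamma(\A)$, and elements of finite order lift to elements of the same order.
\end{thm}

The closest later result is due to Minasyan and Osin \cite[Proposition 3.3]{MO}. It allows infinitely many relations, and can be used to treat countable sets $T$ at the price of adding infinite cyclic subgroups to the generating set. They deduce that countably many countable acylindrically hyperbolic groups have a common acylindrically hyperbolic quotient. Refinements of Theorem \ref{hull} in other directions, which we do not pursue, appear in \cite{CIOS,FS}.

Our main theorem replaces the hypotheses on $S$ and $T$ by an exact criterion, and it leaves the generating set unchanged. It also weakens acylindricity to the existence of one WPD element. Below, $K_G(S)$ is the largest finite subgroup of $G$ normalized by $S$; it exists by Lemmas \ref{basic} and \ref{enlarge}.

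\begin{thm}[Theorem \ref{main}]\label{intromain}
Suppose that $\Ga$ is hyperbolic, and that $S\le G$ is not virtually cyclic and contains a loxodromic WPD element. Let $K=K_G(S)$. For any subset $T\subseteq G$, the following are equivalent.
\begin{enumerate}
\item[(i)] $|T|\le |S|$ and $T\subseteq S\,C_G(K)$.
\item[(ii)] For every $N\in\N$, there is a homomorphism $\gamma$ defined on $G$ which is injective on $B_\A(N)$ and satisfies $\gamma(T)\subseteq\gamma(S)$.
\item[(iii)] For every $N\in\N$, there is an epimorphism $\gamma\colon G\to\oG$ such that:
\begin{enumerate}
\item[(a)] $\gamma(\A)$ is an acylindrical generating set of $\oG$;
\item[(b)] $\gamma$ is injective on $B_\A(N)$;
\item[(c)] $\gamma(T)\subseteq\gamma(S)$;
\item[(d)] $\gamma(S)$ acts non-elementarily on $\Gamma(\oG,\gamma(\A))$, and $K_{\oG}(\gamma(S))=\gamma(K)$;
\item[(e)] every finite subgroup of $\oG$ is the isomorphic image of a finite subgroup of $G$.
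\end{enumerate}
\end{enumerate}
\end{thm}

If $S$ is suitable, then $K=\{1\}$ and (i) reads $|T|\le|S|$. In particular, Theorem \ref{hull} holds for all such $T$, with $\A'=\gamma(\A)$. The WPD assumption cannot simply be dropped: take $G=T=F_2\times F_2$, let $S$ be the first factor, and let $\A$ consist of a basis of $S$ and the whole second factor.

The case $T=G$ extends Olshanskii's description of the $G$-subgroups of a hyperbolic group \cite[Theorem 1]{Ols}.

\begin{cor}\label{onto}
Let $\A$ be acylindrical, let $G$ act non-elementarily on $\Ga$, and let $S$ be any subgroup of $G$. Then $G$ admits, for every $N$, an epimorphism which is injective on $B_\A(N)$ and surjective on $S$ if and only if $S$ is non-elementary, $|S|=|G|$, and $G=S\,C_G(K_G(S))$.
\end{cor}

For suitable subgroups we can usually avoid creating new elliptic subgroups.

\begin{thm}[Theorem \ref{elliptic}]\label{introell}
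Let $S$ be suitable with respect to $\A$ and let $|T|\le|S|$. Unless $|T|=|S|$ is an uncountable cardinal of countable cofinality, the epimorphism in Theorem \ref{intromain}(iii) can be chosen so that
\begin{enumerate}
\item[(f)] every subgroup of $\oG$ that is elliptic on $\Gamma(\oG,\gamma(\A))$ is the isomorphic image of a subgroup of $G$ that is elliptic on $\Ga$.
\end{enumerate}
\end{thm}

The exception is necessary (Example \ref{sharp}). It never arises for countable $G$. Both theorems rest on the following interpolation principle.

\begin{thm}[see Theorem \ref{interp}]\label{introinterp}
Let $S$ be suitable with respect to $\A$ and let $k,N\in\N$. There is a word $w(x_1,\dots,x_k)$ with coefficients in $S$ which has the following property. For every $Y\subseteq B_\A(N)^k$ and every function $f\colon Y\to B_\A(N)$, some epimorphism $\gamma$ satisfies (a), (b), (d), (e), (f), and
\[
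\gamma(w(y))=\gamma(f(y))\quad\text{for all } y\in Y.
\]
\end{thm}

Because a single word is used, the relators have bounded length, however many there are. This is why the generating set survives. For example, if $\A=\{y_1,y_2,\dots\}$ and $y_0=1$, the relations $y_{i+1}=w(y_i)$ push all of $G$ into $S$. Evaluating one small cancellation word on many tuples is an idea from Shelah's construction of a J\'onsson group \cite{She}. Relators which centralize a finite subgroup are used in \cite{Ols,AF}.

We give three applications. For countable groups they are due to Minasyan--Osin \cite[Theorem 1.1]{MO}, Dahmani--Guirardel--Osin \cite{DGO}, and Hull \cite[Theorem 1.9]{Hull}, respectively. The later proof of the third one in \cite{GOR} also requires countability.

\begin{thm}[Theorems \ref{common}, \ref{sq} and \ref{fratt}]
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item Every family of at most $\kappa$ acylindrically hyperbolic groups of cardinality $\kappa$ has a common acylindrically hyperbolic quotient of cardinality $\kappa$.
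\item If $G$ is acylindrically hyperbolic and $|G|=\kappa$, then every group of cardinality at most $\kappa$ embeds in an acylindrically hyperbolic quotient of $G$.
\item Every acylindrically hyperbolic group has finite Frattini subgroup.
\end{enumerate}
\end{thm}

Section \ref{s:pre} collects known results. Section \ref{s:quot} studies quotients by relators of bounded length, and Section \ref{s:words} constructs the relators and proves the interpolation theorem. In Section \ref{s:enl} we enlarge $\A$ so that the sets to be interpolated become bounded. In Section \ref{s:main} a second interpolation undoes this enlargement, which proves the main theorem; the applications follow.

\section{Preliminaries}\label{s:pre}

\paragraph{Notation.}
Generating sets are symmetric. We write $|\cdot|_\A$ and $d_\A$ for the word length and word metric, and call a subset of $G$ \emph{$\A$-bounded} if it lies in some $B_\A(n)$. The closed $\e$-neighborhood of a set $Y$ is $Y^{+\e}$. Hyperbolicity constants refer to the four-point condition and are positive. We freely use the stability of quasi-geodesics and the fact that sufficiently local quasi-geodesics are global ones \cite[Ch.~3]{CDP}. The stable translation length of $g$ is $\tau(g)$, and $g$ is \emph{loxodromic} if $\tau(g)>0$. A subgroup is \emph{elliptic} if its orbits are bounded.

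An epimorphism satisfying (a), (b), (d) and (e) of Theorem \ref{intromain} will be called an \emph{$(\A,S,N)$-quotient}. An $(\A,S,N)$-quotient $\gamma$ followed by a $(\gamma(\A),\gamma(S),N)$-quotient is again an $(\A,S,N)$-quotient.

\paragraph{Acylindrical and WPD actions.}
An action is \emph{acylindrical} if for every $\e$ there are $R(\e)$ and $n(\e)$ such that, whenever $d(x,y)\ge R(\e)$, at most $n(\e)$ elements move both $x$ and $y$ by at most $\e$. A loxodromic element $h$ of $G$ acting on $\Ga$ is \emph{WPD} if for every $\e$ there is $n$ such that only finitely many elements move both $1$ and $h^n$ by at most $\e$. Such an element lies in a unique maximal virtually cyclic subgroup $E_G(h)$. This subgroup is the stabilizer of $\{h^{\pm\infty}\}$, and it contains the centralizer of every non-trivial power of $h$ \cite[Section 6]{DGO}. In an acylindrical action all loxodromic elements are WPD. Two elements are \emph{commensurable} if they have conjugate non-zero powers.

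\begin{lem}\label{basic}
Let $\A$ be acylindrical.
\begin{enumerate}
\item \cite[Theorem 1.1, Lemma 7.1]{Osi16} Every subgroup is elliptic, virtually cyclic, or non-elementary. If $G$ is non-elementary, so is every infinite normal subgroup.
\item \cite[Lemma 2.2]{Bow}, \cite[Lemma 4.7]{Hull} Every element is elliptic or loxodromic. The translation lengths of loxodromic elements have a positive lower bound, and there is $N_0$ such that every elliptic element is conjugate into $B_\A(N_0)$.
\item \cite[Lemmas 5.5 and 5.6]{Hull} If $S$ is non-elementary, then $K_G(S)$ exists, and $S$ contains arbitrarily many pairwise non-commensurable loxodromic elements $h$ with $E_G(h)=\langle h\rangle\times K_G(S)$.
\end{enumerate}
\end{lem}

We write $K(G)=K_G(G)$. If $G$ is acylindrically hyperbolic, then so is $G/K(G)$, and the latter has no non-trivial finite normal subgroups \cite[Lemma 5.10]{Hull}.

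\paragraph{Hyperbolically embedded subgroups.}
We use the notation $\{H_\lambda\}\h(G,X)$ of \cite{DGO}, and put $\mathcal H=\bigsqcup H_\lambda$. The next lemma is \cite[Corollary 3.17]{Hull}, together with the facts from the proof of \cite[Theorem 6.8]{DGO} on which it is based.

\begin{lem}\label{sep}
Let $\Ga$ be hyperbolic, let $h_1,\dots,h_n$ be pairwise non-commensurable loxodromic WPD elements, and let $E_i=E_G(h_i)$. Then $\{E_1,\dots,E_n\}\h(G,\A)$, and each $E_i$ is quasi-convex. Moreover, for every $\e$ there is $R$ such that $\diam\big((gE_i)^{+\e}\cap(g'E_j)^{+\e}\big)\ge R$ implies $i=j$ and $gE_i=g'E_i$.
\end{lem}

\begin{lem}\label{makeacyl}
Let $E\h(G,X)$ be virtually cyclic, and let $S$ be a subgroup which is not virtually cyclic and contains an element $h\in E$ of infinite order. Then $S$ is non-elementary with respect to some acylindrical $\B\supseteq X\cup E$. If $E=\langle h\rangle$, then $S$ is suitable with respect to $\B$.
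\end{lem}

\begin{proof}
By \cite[Theorem 5.4]{Osi16}, there is $X'\supseteq X$ such that $E\h(G,X')$ and $\B=X'\cup E$ is acylindrical. If $g\in S\setminus E$, then some $gh^n$ is loxodromic \cite[Corollary 6.12]{DGO}, so Lemma \ref{basic}(1) applies. The last assertion is \cite[Lemma 5.8]{Hull}.
\end{proof}

Call a word in $X\sqcup\mathcal H$ \emph{alternating} if it has no two adjacent letters from $X$, and successive letters from $\mathcal H$ always come from different subgroups $H_\lambda$. The following is a special case of \cite[Lemma 4.21]{DGO}; see also \cite[Lemma 5.1]{Hull}.

\begin{lem}\label{match}
Let $\{H_\lambda\}\h(G,X)$ be a finite collection. There is a finite set $\mathcal F\subseteq\mathcal H$ such that for all $\e$ and $n$ there is $\ell$ with the following property. Let $p,q$ be paths in $\Gamma(G,X\sqcup\mathcal H)$ labeled by alternating words without letters from $\mathcal F$. Suppose that their initial vertices are $\e$-close, their terminal vertices are $\e$-close, and $p$ has length at least $\ell$. Then there are successive $\mathcal H$-edges $e_1,\dots,e_n$ of $p$ and successive $\mathcal H$-edges $e'_1,\dots,e'_n$ of $q$ such that, for each $i$, the edges $e_i$ and $e_i'$ have labels in the same $H_\lambda$ and lie in the same left coset of $H_\lambda$.
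\end{lem}

\section{Small cancellation quotients}\label{s:quot}

In this section $\A$ is acylindrical, $\Ga$ is $\delta$-hyperbolic, and $G$ is non-elementary. For a loxodromic element $g$, let $\Cyl(g)$ be its \emph{cylinder} in the sense of \cite{Cou14,Cou16}. This is a strongly quasi-convex set which depends only on $\{g^{\pm\infty}\}$. Its stabilizer is $E_G(g)$, and $\Cyl(fgf^{-1})=f\Cyl(g)$. Its Hausdorff distance from any quasi-geodesic joining $g^{-\infty}$ to $g^{+\infty}$ is bounded in terms of $\delta$ and the quasi-geodesic constants.

\begin{defn}
A set $\R$ of loxodromic elements is \emph{$\Delta$-separated} if each $r\in\R$ is central in $E_G(r)$ and, for $r,r'\in\R$ and $g\in G$, the inequality
\[
\diam\big(\Cyl(r)^{+5\delta}\cap g\Cyl(r')^{+5\delta}\big)>\Delta
\]
implies $r=r'$ and $g\in E_G(r)$.
\end{defn}

This property is preserved when elements of $\R$ are replaced by positive powers. Let $L$ be the normal closure of $\R$ and let $\gamma\colon G\to\oG=G/L$ be the quotient map. Let $X$ be $\Ga$ with its metric multiplied by $s>0$. The \emph{cone-off} $\dot X$ is obtained by attaching a hyperbolic cone of radius $\rho$ over each translate of each $\Cyl(r)$, $r\in\R$. Put $\oX=\dot X/L$. We need the following elementary properties \cite[Section 5]{Cou14}.
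\begin{enumerate}
\item[(C1)] A point of a cone at distance $t$ from the apex is at distance $\rho-t$ from $X$, and this distance is attained at its radial projection. A path can leave a cone only through $X$. In particular, distinct apices are at least $2\rho$ apart.
\item[(C2)] If $x,x'\in X$, then $d_{\dot X}(x,x')\le d_X(x,x')$. If $d_{\dot X}(x,x')<2\rho$, then $d_X(x,x')\le\pi\sinh\rho$.
\end{enumerate}

The next theorem goes back to Delzant and Gromov \cite{DG}. We quote it from \cite[Theorem 4.8]{Cou18}, applied to the family of all conjugates of the pairs $(\langle r\rangle,\Cyl(r))$; see also \cite{Cou14,Cou16}. The set $\R$ need not be finite.

\begin{thm}\label{box}
There are universal positive constants $\delta_0,\delta_1,\Delta_0,\rho_0$ with the following property. Suppose that $\R$ is $\Delta$-separated, $\rho\ge\rho_0$, $s\delta\le\delta_0$, $s\Delta\le\Delta_0$, and $s\tau(r)\ge10\pi\sinh\rho$ for all $r\in\R$. Then:
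\begin{enumerate}
\item $\oX$ is a $\delta_1$-hyperbolic length space.
\item $\gamma$ induces an isomorphism from $E_G(r)/\langle r\rangle$ onto the stabilizer of the image in $\oX$ of the apex over $\Cyl(r)$.
\item $d_{\dot X}(x,gx)\ge\rho/5$ for all $x\in X$ and $g\in L\setminus\{1\}$.
\end{enumerate}
\end{thm}

The arguments for the next proposition are known; compare \cite[Proposition 5.33]{DGO} for acylindricity and \cite{CO} for the comparison of $X/L$ with $\oX$. We include them in order to have the exact statement we need.

\begin{prop}\label{quot}
For every $N$ there are $\Delta_1$ and $\Lambda$ such that the following holds whenever $\Delta\ge\Delta_1$, the set $\R$ is $\Delta$-separated, and $\tau(r)\ge\Lambda\Delta$ for all $r\in\R$.
\begin{enumerate}
\item $\gamma$ is injective on $B_\A(N)$ and on every elliptic subgroup.
\item $L\cap E_G(r)=\langle r\rangle$ for all $r\in\R$.
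\item Every finite subgroup of $\oG$ is the isomorphic image of a finite subgroup of $G$, or is conjugate into $\gamma(E_G(r))$ for some $r\in\R$.
\item Suppose also that there are a finite subgroup $K$ and a number $R$ such that $E_G(r)=\langle r\rangle\times K$ and $\Cyl(r)\subseteq\langle r\rangle^{+R}$ for all $r\in\R$. Then $\gamma$ satisfies (a), (e) and (f).
\end{enumerate}
\end{prop}

\begin{proof}
Fix a universal $\e\ge1$ so large that three standard facts hold for every action on a $\delta_1$-hyperbolic length space.
\begin{itemize}
\item For every elliptic subgroup, some point is moved at most $\e$ by all of its elements.
\item An isometry which moves $x$ and $y$ by at most $\e$ moves each point of any path from $x$ to $y$ of length at most $d(x,y)+1$ by at most $2\e$.
\item To prove acylindricity, it suffices to check the definition for this one $\e$ \cite[Proposition 5.31, Lemma 5.34]{DGO}.
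\end{itemize}
Put $\rho=\max\{\rho_0,1000\e\}$, $s=\Delta_0/\Delta$ and $\Lambda=10\pi\sinh\rho/\Delta_0$. For large $\Delta$, Theorem \ref{box} applies, and it gives (2). By (C2), every $g\in L\setminus\{1\}$ satisfies $s|g|_\A\ge\rho/5$, so $|g|_\A>\max\{2N,N_0\}$ for large $\Delta$. Since $L$ is normal, (1) follows from Lemma \ref{basic}(2).

\emph{Lifting.} Suppose that every element of a set $P\subseteq\oG$ moves a point $z\in\oX$ by at most $2\e$. If $z$ is farther than $2\e$ from the image of $X$, then it is within $\rho-2\e$ of an apex. This apex is moved by less than $2\rho$, so $P$ fixes it. Otherwise, there is $x\in X$ whose image is within $2\e$ of $z$. Each element of $P$ then has a preimage which moves $x$ by less than $7\e$ in $\dot X$; call it the \emph{lift at $x$}. By Theorem \ref{box}(3), it is the only preimage which moves $x$ by less than $50\e$.

Let $P$ be a subgroup that is elliptic on $\oX$ and fixes no apex. By uniqueness, its lifts at such a point $x$ form a subgroup isomorphic to $P$. This subgroup is elliptic on $X$ by (C2). This proves (3).

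From now on, assume the hypotheses of (4). The stabilizers of apices in $\oX$ are then the conjugates of $\gamma(K)$. Hence every subgroup that is elliptic on $\oX$ is the isomorphic image of an elliptic subgroup of $G$.

\emph{Acylindricity on $\oX$.} Let $P$ be the set of elements which move both $z,z'\in\oX$ by at most $\e$. Choose points $z=z_0,\dots,z_q=z'$, with steps of length at most $\e$, on a path of length at most $d(z,z')+1$. If $P$ fixes an apex, then $|P|\le|K|$. Otherwise we can successively choose $x_i\in X$, with image within $2\e$ of $z_i$, so that $d_{\dot X}(x_i,x_{i+1})<6\e$. The lift at $x_i$ of an element of $P$ moves $x_{i+1}$ by less than $19\e$, so it is also the lift at $x_{i+1}$. By (C2), every element of $P$ therefore has a preimage which moves both $x_0$ and $x_q$ by at most $\pi\sinh\rho$ in $X$. As $d_X(x_0,x_q)\ge d(z,z')-4\e$, acylindricity on $X$ bounds $|P|$ uniformly once $d(z,z')$ is large.

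\emph{Comparison with the Cayley graph.} The equivariant map $X/L\to\oX$ is $1$-Lipschitz and has $\rho$-dense image. Let $\pi\colon\dot X\to X$ be the radial projection, sending each apex to any point of the base of its cone. Suppose $d_{\dot X}(u,v)\le1$. If $u$ or $v$ is farther than $1$ from $X$, then both lie in one cone, whose base has diameter at most $2sR$ in $X/L$. Otherwise $d_{\dot X}(\pi u,\pi v)\le3$, and (C2) applies. In both cases the distance between $\pi u$ and $\pi v$ in $X/L$ is uniformly bounded. Subdividing paths shows that $X/L\to\oX$ is a quasi-isometry. On vertices, the metric of $X/L$ is $s\,d_{\gamma(\A)}$. This gives (a) and (f), and (e) follows from (f).
\end{proof}

To control the image of a subgroup, we use two further relators which we are free to impose but do not.

\begin{lem}\label{keep}
In the setting of Proposition \ref{quot}(4), let $S$ be non-elementary. Suppose that $h_1,h_2\in S\setminus\R$ are distinct loxodromic elements with $E_G(h_i)=\langle h_i\rangle\times K_G(S)$, and that $\R\cup\{h_1,h_2\}$ is $\Delta$-separated. Then $\gamma$ satisfies (d).
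\end{lem}

\begin{proof}
Let $G(m,n)$ be the quotient of $G$ by the normal closure of $\R\cup\{h_1^m,h_2^n\}$; it is a quotient of $\oG$. For large $m$ and $n$, parts (1)--(3) of Proposition \ref{quot} apply to it. In particular, $h_1$ and $h_2$ have orders exactly $m$ and $n$ there. So $\gamma(h_1)$ and $\gamma(h_2)$ have infinite order.

If $\gamma(h_1)^i=\gamma(h_2)^j$ with $j\ne0$, then $h_2^{jm}$ is trivial in $G(m,n)$, which is false for $n>|j|m$. Thus $\gamma(S)$ is not virtually cyclic. If $\gamma(h_1)$ were elliptic, then by (f) we would have $\gamma(h_1^m)=\gamma(g)$ for some elliptic $g\ne1$. This $g$ would die in $G(m,m)$, contrary to Proposition \ref{quot}(1). Hence $\gamma(S)$ is non-elementary.

By (e), $K_{\oG}(\gamma(S))$ is the isomorphic image of a finite subgroup $F\le G$. Take a large prime $p>|F|$. The group $F$ embeds in $G(p^2,p^2)$, and its image is normalized by the image $\hat h$ of $h_1^p$, which has order $p$. Together they generate a finite subgroup $P$. The element $\hat h$ is not the image of an element of $G$ of finite order, since that element would be non-trivial and would die in $G(p,p)$. The image of $E_G(r)$ for $r\in\R$ is the image of the finite group $K$. So Proposition \ref{quot}(3) shows that $P$ is conjugate into the image of some $E_G(h_i)$, which is isomorphic to $\Z/p^2\Z\times K_G(S)$. Therefore $|F|\le|K_G(S)|$. Finally, $K_G(S)$ embeds in $K_{\oG}(\gamma(S))$ under $\gamma$, so $K_{\oG}(\gamma(S))=\gamma(K_G(S))$.
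\end{proof}

\section{Small cancellation words and interpolation}\label{s:words}

Let $\A$ be acylindrical, let $H\le G$ be non-elementary, and let $K=K_G(H)$. Fix $k,N\in\N$. Fix five pairwise non-commensurable loxodromic elements $a,b,c\in H$ and $h_1,h_2\in G$ such that $h_i$ is central in $E_G(h_i)$ and
\[
E_G(a)=\langle a\rangle\times K,\qquad E_G(b)=\langle b\rangle\times K,\qquad E_G(c)=\langle c\rangle\times K.
\]
Any two of these three subgroups intersect in $K$. For $M\in\N$, put
\[
v_j=a^Mb^{M+j}c^M,\qquad w_M=v_0\,x_1\,v_1\,x_2\,v_2\cdots x_M\,v_M,
\]
where the subscripts of the variables $x_1,\dots,x_k$ are read modulo $k$.

Let $\Omega=C_G(K)\cap B_\A(N)$. Call a set $Y\subseteq G^k$ \emph{$K$-reduced} if the map $y\mapsto(y_1K,\dots,y_kK)$ is injective on $Y$. Given a $K$-reduced set $Y\subseteq\Omega^k$ and a function $f\colon Y\to\Omega$, define
\[
r_y=f(y)^{-1}w_M(y)\qquad(y\in Y).
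\]

\begin{prop}\label{words}
There are $\theta,Q>0$ such that the following holds for all sufficiently large $M$ and all $Y$ and $f$ as above.
\begin{enumerate}
\item $\tau(r_y)\ge\theta M^2$, and $\Cyl(r_y)\subseteq\langle r_y\rangle^{+R}$ for some $R$ independent of $y$.
\item If $\Cyl(r_y)^{+5\delta}\cap g\Cyl(r_{y'})^{+5\delta}$ has diameter greater than $QM$, then $y=y'$ and $g\in\langle r_y\rangle K$. In particular, $E_G(r_y)=\langle r_y\rangle\times K$.
\item The set $\{r_y\}_{y\in Y}\cup\{h_1,h_2\}$ is $QM$-separated, and no $r_y$ equals $h_1$ or $h_2$.
\end{enumerate}
\end{prop}

\begin{proof}
In this proof a \emph{constant} is a number independent of $M$, $Y$ and $f$, and $M$ is assumed large.

(1) Fix $y$ and let $r=r_y$. For $j\in\Z$, let $[j]\in\{0,\dots,M\}$ be the residue of $j$ modulo $M+1$. Put $z_j=f(y)^{-1}$ if $[j]=0$, and $z_j=y_{[j]}$ otherwise, with the subscript of $y$ read modulo $k$. Thus $r=z_0v_0z_1v_1\cdots z_Mv_M$. Define $u_j$ for $j\in\Z$ by
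\[
u_0=z_0,\qquad u_{j+1}=u_jv_{[j]}z_{j+1}.
\]
Then $u_{j+M+1}=ru_j$, and all these elements centralize $K$. Call the vertices
\[
\dots,\ u_jz_j^{-1},\ u_ja^M,\ u_ja^Mb^{M+[j]},\ u_{j+1}z_{j+1}^{-1},\ \dots
\]
\emph{corners}. Join successive corners by geodesics, called \emph{sides}, so as to obtain an $r$-invariant path $p$ in $\Ga$. There are constants $\mu,\nu>0$ such that every side has length between $\mu M$ and $\nu M$. To the three sides displayed above we associate the cosets
\begin{equation}\label{cosets}
u_jE_G(a),\qquad u_ja^ME_G(b),\qquad u_ja^Mb^{M+[j]}E_G(c).
\end{equation}
Each side ends in its coset and starts within $N$ of it. By quasi-convexity, it lies within a constant distance of that coset.

Adjacent sides have cosets of different subgroups. By Lemma \ref{sep} they fellow travel only for a constant length, so the Gromov product of their far endpoints at their common corner is bounded by a constant $J$. Hence $p$ is a $\mu M$-local $(1,2J)$-quasi-geodesic. It is therefore a global quasi-geodesic, with parameters independent of $M$, $Y$ and $f$. A period of $p$ consists of $3(M+1)$ sides, so $\tau(r)\ge\theta M^2$ for a constant $\theta>0$. Moreover, $\Cyl(r)^{+5\delta}\subseteq p^{+\sigma}$ for a constant $\sigma$. This proves (1).

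(2) Use primes for the objects associated with $y'$. By Lemma \ref{sep}, applied to the generating set $B_\A(N)$, the subgroups $E_G(a),E_G(b),E_G(c)$ are hyperbolically embedded with respect to $B_\A(N)$. Let $\widehat\Gamma$ be the corresponding relative Cayley graph. Read each non-trivial $z_j$ and each of $a^M$, $b^{M+[j]}$, $c^M$ as a single letter. This gives a bi-infinite path $\hat p$ in $\widehat\Gamma$ through all the corners of $p$. Its label and the inverse of its label are alternating, and they avoid the finite set $\mathcal F$ of Lemma \ref{match}. Every point of a side is within a constant distance of the associated coset. Hence every vertex of a side is within a constant $\widehat\Gamma$-distance of the terminal corner of that side.

Let $x,x'$ be points of the given intersection with $d_\A(x,x')>QM$. Each is within $\sigma$ of a side of $p$ and of a side of $gp'$. Passing to the terminal corners of these sides, we obtain a subpath of $\hat p$ and a subpath of $g\hat p'$ or of its inverse whose endpoints are $\e$-close in $\widehat\Gamma$, for a constant $\e$. The first subpath has length at least
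\[
\frac{QM-2\nu M-2\sigma}{\nu M}\ge \frac Q\nu-3.
\]
Choose the constant $Q>3\nu$ so large that Lemma \ref{match} applies with $n=6k+5$. The three subgroups occur along $\hat p$ in the cyclic order $a,b,c$, and along the inverse of $g\hat p'$ in the opposite order. So the second subpath runs in the positive direction.

The matched edges include $2k+1$ complete successive triples. That is, there are integers $j_0$ and $t$ such that, for $j_0\le j\le j_0+2k$, the cosets \eqref{cosets} coincide with the $g$-translates of the corresponding cosets for $y'$ and the index $j+t$. Put $e_j=u_j^{-1}gu'_{j+t}$. Equality of the first cosets gives $e_j\in E_G(a)$, so $e_j$ commutes with $a$. Equality of the second cosets then gives $e_j\in E_G(b)$, so $e_j\in K$. Equality of the third cosets gives
\[
e_jb^{[j+t]-[j]}\in E_G(b)\cap E_G(c)=K.
\]
Hence $[j+t]=[j]$, so $t=m(M+1)$ for some $m\in\Z$.

For $j_0<j\le j_0+2k$ we now have $e_j=z_j^{-1}e_{j-1}z'_j$, and therefore $z_jK=z_j'K$. At most one of these $2k$ indices is divisible by $M+1$. So there are $k$ consecutive ones with $[j]\ne0$, and they show that $y_iK=y_i'K$ for $i=1,\dots,k$. Since $Y$ is $K$-reduced, $y=y'$. Then $u'_{j+t}=r^mu_j$, and $gr^m=u_je_ju_j^{-1}\in K$. Thus $g\in\langle r\rangle K$. The last assertion of (2) follows because $E_G(r)$ stabilizes $\Cyl(r)$ and $K$ commutes with $r$.

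(3) The cylinder of $h_i$ is at finite Hausdorff distance from $E_G(h_i)$. By Lemma \ref{sep}, the required condition holds for pairs of elements from $\{h_1,h_2\}$. Suppose that $\Cyl(r_y)^{+5\delta}\cap g\Cyl(h_i)^{+5\delta}$ has diameter greater than $QM$. Then some subpath of $p$ of length greater than $2\nu M$ has its endpoints within a constant distance of $gE_G(h_i)$. By quasi-convexity, the whole subpath lies within a constant distance of $gE_G(h_i)$. It contains a side, which has length at least $\mu M$ and lies within a constant distance of one of the cosets \eqref{cosets}. This contradicts Lemma \ref{sep}. Together with (2), this proves (3).
\end{proof}

\begin{thm}\label{interp}
Let $\A$ be acylindrical, let $H$ and $S$ be non-elementary subgroups, and let $k,N\in\N$. Put $K=K_G(H)$ and $\Omega=C_G(K)\cap B_\A(N)$. There is a word $w(x_1,\dots,x_k)$ with coefficients in $H$ which has the following property. For every $K$-reduced $Y\subseteq\Omega^k$ and every $f\colon Y\to\Omega$, there is an $(\A,S,N)$-quotient $\gamma$ which satisfies (f) and $\gamma(w(y))=\gamma(f(y))$ for all $y\in Y$.
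\end{thm}

\begin{proof}
Apply Lemma \ref{basic}(3) to $S$ to choose $h_1$ and $h_2$, and to $H$ to choose five more elements. Three of the five, $a,b,c$, are commensurable with neither $h_1$ nor $h_2$. Take $M$ so large that Proposition \ref{words} holds, $QM\ge\Delta_1$, and $\theta M^2\ge\Lambda QM$. Let $w=w_M$, and apply Proposition \ref{quot} and Lemma \ref{keep} to $\R=\{r_y\}_{y\in Y}$ with $\Delta=QM$.
\end{proof}

Theorem \ref{introinterp} is the case where $H=S$ is suitable. When $K\ne\{1\}$, we obtain domains $Y$ from the following observation.

\begin{lem}\label{domain}
Let $\A$ be any generating set of $G$, and suppose that $H\le G$ normalizes a finite subgroup $K$. If $Z\subseteq H$ is infinite and $\A$-bounded, then $H\cap C_G(K)$ contains an $\A$-bounded, $K$-reduced subset of cardinality $|Z|$.
\end{lem}

\begin{proof}
The subgroup $H\cap C_G(K)$ has finite index in $H$, so one of its left cosets contains $|Z|$ elements of $Z$. Translate them into the subgroup, and keep at most one from each coset of $K$.
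\end{proof}

\section{Enlarging the generating set}\label{s:enl}

Interpolation only applies to bounded sets. The goal of this section is to make the relevant sets bounded.

Let $\Ga$ be hyperbolic, let $h$ be a loxodromic WPD element, and let $E=E_G(h)$. For a left coset $U$ of $E$ and $x,y\in G$, let $d_U(x,y)$ be the diameter of the set of all points of $U$ that are nearest to $x$ or nearest to $y$. These functions are $G$-equivariant and satisfy the triangle inequality. By the standard properties of projections to quasi-convex sets, and by Lemma \ref{sep} for (P4), there is $\e=\e(h)$ such that:
\begin{enumerate}
\item[(P1)] $d_U(x,y)\le d_\A(x,y)+\e$.
\item[(P2)] If $d_U(x,y)>\e$, then every geodesic from $x$ to $y$ has vertices $u,v\in U^{+\e}$ with $d_\A(u,v)\ge d_U(x,y)-\e$.
\item[(P3)] If $u,v$ are vertices of a geodesic from $x$ to $y$, then $d_U(u,v)\le d_U(x,y)+\e$.
\item[(P4)] If $x$ and $y$ lie in one left coset of $E$ other than $U$, then $d_U(x,y)\le\e$.
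\end{enumerate}
Put
\[
Z(h,D)=\{g\in G\mid d_U(1,g)\le D\text{ for all }U\in G/E\}.
\]
The next lemma is a variation on the construction in \cite[Section 5]{Osi16}.

\begin{lem}\label{enlarge}
Suppose that $h\in S$ and that $S$ is not virtually cyclic. For every $D$, there is an acylindrical $\B\supseteq\A\cup E\cup Z(h,D)$ with respect to which $S$ is non-elementary.
\end{lem}

\begin{proof}
We may assume $D\ge1+\e$, so that $\A\subseteq Z(h,D)$. Let $\A'$ consist of all $u^{-1}v$, where $u$ and $v$ are vertices of a geodesic from $1$ to an element of $Z(h,D)$. By (P3), we have $Z(h,D)\subseteq\A'\subseteq Z(h,D')$, where $D'=D+\e$.

Any geodesic between $u$ and $v$ can be spliced into the original geodesic. Hence every geodesic of $\Ga$ whose endpoints are adjacent in $\Gamma(G,\A')$ has diameter at most $2$ in $\Gamma(G,\A')$. By the criterion of Kapovich and Rafi \cite[Corollary 2.4]{KR}, adding edges to a hyperbolic graph subject to such a uniform bound preserves hyperbolicity. So $\Gamma(G,\A')$ is hyperbolic.

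For all $x,y\in G$ we have $d_E(x,y)\le D'(d_{\A'}(x,y)+1)$, and $d_E=d_\A$ on $E$. Thus $h$ is loxodromic on $\Gamma(G,\A')$. Suppose that $g$ moves $1$ and $h^n$ by at most $R$ in this graph. Then
\[
d_E(g,gh^n)\ge|h^n|_\A-2D'(R+1),
\]
which exceeds $\e$ if $n$ is large compared with $R$. By (P4), $g\in E$, and then $|g|_\A\le D'(R+1)$. There are finitely many such $g$, so $h$ is WPD on $\Gamma(G,\A')$. Now apply Lemmas \ref{sep} and \ref{makeacyl}.
\end{proof}

\begin{lem}\label{cent}
Suppose that $E=\langle h\rangle\times K$ with $K$ finite. For large $D$, the normalizer $N_G(K)$ is generated by its intersection with $Z(h,D)$.
\end{lem}

\begin{proof}
Let $g\in N_G(K)\setminus Z(h,D)$. By induction on length, it suffices to write $g$ as a product of two shorter elements of $N_G(K)$.

Every element of $K$ moves both $1$ and $g$ by at most $\max_{t\in K}|t|_\A$. It therefore moves each point of a geodesic $[1,g]$ by at most a number $\e'$ independent of $g$. Choose $U=xE$ with $d_U(1,g)>D$, and let $u,v\in[1,g]$ be given by (P2). For every $t\in K$, both $u$ and $v$ lie within $\e+\e'$ of $U$ and of $tU$. For large $D$, Lemma \ref{sep} gives $tU=U$. Hence $x^{-1}Kx\le E$. Since $K$ is the torsion subgroup of $E$, we get $x^{-1}Kx=K$, and so $U\subseteq N_G(K)$.

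By quasi-convexity, some $y\in U$ is within a distance independent of $g$ and $D$ from the midpoint of $[u,v]$. For large $D$, both $y$ and $y^{-1}g$ are shorter than $g$.
\end{proof}

The next lemma is needed only when $|S|$ is uncountable of countable cofinality.

\begin{lem}\label{singular}
Let $\A$ be acylindrical and let $S$ be uncountable and non-elementary. Suppose that $\kappa_n=|S\cap B_\A(n)|<|S|$ for all $n$. Then $|S\cap Z(h,D)|=|S|$ for some loxodromic $h\in S$ and some $D$.
\end{lem}

\begin{proof}
Some $\kappa_n$ is uncountable, so $|S|>\aleph_1$. Apply Proposition \ref{words} with $H=S$, $k=1$, $f\equiv1$, and an uncountable set $Y\subseteq S$ provided by Lemma \ref{domain}. The elements $r_y\in S$ are loxodromic, and they are pairwise non-conjugate in $G$ by part (2) of that proposition. We can therefore choose pairwise non-conjugate loxodromic elements $h_\alpha\in S$, $\alpha<\omega_1$.

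For each $\alpha$, there is $e_\alpha\in\N$ such that every $x h_\alpha x^{-1}$ moves each point of the $\e(h_\alpha)$-neighborhood of $xE_G(h_\alpha)$ by at most $e_\alpha$. This holds because $\langle h_\alpha\rangle$ has finite index in $E_G(h_\alpha)$. Put $D_\alpha=R(e_\alpha)+\e(h_\alpha)$, where $R(\cdot)>0$ is the acylindricity function.

Fix $g\in G$ and a geodesic $[1,g]$. If $g\notin Z(h_\alpha,D_\alpha)$, then by (P2) some conjugate of $h_\alpha$ belongs to a set of the form
\[
\{t\in G\mid d_\A(u,tu)\le e,\ d_\A(v,tv)\le e\},
\]
where $e\in\N$ and $u,v$ are vertices of $[1,g]$ with $d_\A(u,v)\ge R(e)$. There are countably many such sets, and each is finite. So $g\notin Z(h_\alpha,D_\alpha)$ for only countably many $\alpha$.

It follows that $S$ is the union of the increasing chain of sets
\[
S_\alpha=S\cap\bigcap_{\beta\ge\alpha}Z(h_\beta,D_\beta),\qquad\alpha<\omega_1.
\]
Suppose $|S_\alpha|<|S|$ for all $\alpha$. Since $|S|=\sup_n\kappa_n$, there is one $n$ such that $|S_\alpha|\le\kappa_n$ for uncountably many $\alpha$, and hence for all $\alpha$. Then $|S|\le\aleph_1\cdot\kappa_n<|S|$, a contradiction.
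\end{proof}

\begin{prop}\label{goodB}
Let $\A$ and $S$ be as in Theorem \ref{intromain}. There is an acylindrical $\B\supseteq\A$ such that $S$ is non-elementary with respect to $\B$, $S$ has a $\B$-bounded subset of cardinality $|S|$, and $C_G(K_G(S))$ is generated by a $\B$-bounded set.
\end{prop}

\begin{proof}
We apply Lemma \ref{enlarge} up to three times, noting that bounded sets remain bounded. The first application makes the generating set acylindrical and gives $S$ an infinite bounded subset. If $S$ has no bounded subset of cardinality $|S|$, then a second application, with $h$ and $D$ from Lemma \ref{singular}, provides one.

Now let $K=K_G(S)$, and choose a loxodromic $h\in S$ with $E_G(h)=\langle h\rangle\times K$. A third application, with $D$ from Lemma \ref{cent}, makes a symmetric generating set $Z$ of $N_G(K)$ bounded. The subgroup $C_G(K)$ has finite index in $N_G(K)$. If $F\ni1$ is a right transversal, then $C_G(K)$ is generated by its intersection with the bounded set $FZF^{-1}$.
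\end{proof}

\section{Main theorem and applications}\label{s:main}

\begin{thm}\label{main}
Suppose that $\Ga$ is hyperbolic, and that $S\le G$ is not virtually cyclic and contains a loxodromic WPD element. Let $K=K_G(S)$ and $T\subseteq G$. Then conditions (i), (ii) and (iii) of Theorem \ref{intromain} are equivalent.
\end{thm}

\begin{proof}
Clearly (iii) implies (ii). Assume (ii). Then $|T\cap B_\A(N)|\le|S|$ for all $N$, so $|T|\le|S|$. Given $t\in T$, choose $N$ with $K\cup t^{-1}Kt\subseteq B_\A(N)$, and choose $s\in S$ with $\gamma(t)=\gamma(s)$. For $x\in K$, the elements $t^{-1}xt$ and $s^{-1}xs$ lie in $B_\A(N)$ and have the same image, so they are equal. Hence $t\in C_G(K)S=S\,C_G(K)$, and (i) holds.

Now assume (i) and fix $N$. If $\A$ is infinite, take $\B$ from Proposition \ref{goodB}. If $\A$ is finite, take $\B=\A$. In that case $G$ is hyperbolic, $\B$ is acylindrical, $S$ is non-elementary, and $C_G(K)$ is quasi-convex and hence finitely generated \cite[Ch.~III.$\Gamma$]{BH}.

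\emph{Step 1: absorbing $T$.} Write each element of $T$ as an element of $S$ times a product of generators of $C_G(K)$. This gives a $\B$-bounded set $T_0\subseteq C_G(K)$ with $T\subseteq S\langle T_0\rangle$ and $|T_0|\le|S|$, and $T_0$ is finite if $\A$ is. There is a $\B$-bounded, $K$-reduced set $Y\subseteq S\cap C_G(K)$ with $|Y|=|T_0|$. This is clear if $T_0$ is finite, and follows from Lemma \ref{domain} otherwise.

Apply Theorem \ref{interp} to a bijection $Y\to T_0$, with $H=S$, $k=1$, and a sufficiently large radius. We obtain a $(\B,S,N)$-quotient $\gamma_1\colon G\to G_1$. Since $w(y)\in S$ for all $y\in Y$, we have $\gamma_1(T)\subseteq\gamma_1(S)$. If $\A$ is finite, we are done.

\emph{Step 2: returning to $\A$.} Let $\A$ be infinite, and put $\A_1=\gamma_1(\A)$ and $\B_1=\gamma_1(\B)$. The generating set $\A_1$ is infinite, so $|\A_1|=|G_1|$. Let $K_1=K(G_1)$ and $C_1=C_{G_1}(K_1)$, and choose a finite set $F$ with $G_1=FC_1$. The set $T_1=C_1\cap F^{-1}\B_1$ is $\B_1$-bounded, and $\B_1\subseteq FT_1$. By Lemma \ref{domain}, there is an $\A_1$-bounded, $K_1$-reduced set $Y_1\subseteq C_1$ of cardinality $|G_1|$.

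Apply Theorem \ref{interp} to a surjection $Y_1\to T_1$, using the generating set $\B_1$, the subgroups $H=G_1$ and $\gamma_1(S)$, and a sufficiently large radius. We obtain a $(\B_1,\gamma_1(S),N)$-quotient $\gamma_2\colon G_1\to\oG$ and a word $w$ with $\gamma_2(T_1)=\gamma_2(w(Y_1))$. Since $w$ is a single word and $Y_1$ is $\A_1$-bounded, the set $w(Y_1)$ is $\A_1$-bounded. Hence $\gamma_2(\B_1)$ is $\gamma_2(\A_1)$-bounded.

Thus $\gamma=\gamma_2\circ\gamma_1$ is a $(\B,S,N)$-quotient satisfying (c), and the word metrics of $\gamma(\A)$ and $\gamma(\B)$ are bi-Lipschitz equivalent. Since $B_\A(N)\subseteq B_\B(N)$, the map $\gamma$ is also an $(\A,S,N)$-quotient.
\end{proof}

\begin{proof}[Proof of Corollary \ref{onto}]
For non-elementary $S$, apply Theorem \ref{main} with $T=G$. If $S$ is elliptic, choose $g\notin S$ and $N$ with $S\cup\{g\}\subseteq B_\A(N)$; then $\gamma(g)\notin\gamma(S)$. If $S$ is virtually cyclic, it satisfies a law $[x^m,y^m]=1$. This law fails in $G$, and hence in $\gamma(G)$ when $N$ is large.
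\end{proof}

\paragraph{Elliptic subgroups.}

\begin{thm}\label{elliptic}
Let $S$ be suitable with respect to $\A$. Suppose that $T$ is countable, or that $|T|\le|S\cap B_\A(n)|$ for some $n$. Then for every $N$ there is an epimorphism satisfying (a)--(f).
\end{thm}

\begin{proof}
Choose $T_0\subseteq\A$ with $T\subseteq\langle T_0\rangle$ and $|T_0|\le\max\{|T|,\aleph_0\}$. If $T$ is uncountable, apply Theorem \ref{introinterp} to a surjection $S\cap B_\A(n)\to T_0$. If $T$ is countable, list $T_0\cup\{1\}$ without repetitions as $1=y_0,y_1,\dots$, and apply Theorem \ref{introinterp} to the function $y_i\mapsto y_{i+1}$. Then $\gamma(y_{i+1})=\gamma(w(y_i))$, so $\gamma(y_i)\in\gamma(S)$ for all $i$ by induction.
\end{proof}

If $|T|\le|S|$ and the hypothesis of Theorem \ref{elliptic} fails, then $|T|=|S|$ is uncountable and is the supremum of countably many smaller cardinals. This proves Theorem \ref{introell}.

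\begin{ex}\label{sharp}
Let $G$ be free on $X=\bigsqcup_{n\ge1}X_n$, where $|X_n|=\aleph_n$. Let $\A=X^{\pm1}$, $T=G$, and $S=\langle x^{n!}\mid n\ge1,\ x\in X_n\rangle$. Then $S$ is suitable and $|S|=|T|=\aleph_\omega$, so Theorem \ref{main} applies. We claim that no epimorphism satisfies (a)--(f) with $N=1$.

Suppose that $\gamma$ does. By (f), every non-trivial element of $\oG$ is loxodromic, so the subgroups $E_{\oG}(\gamma(x))$, $x\in X$, are infinite cyclic. Let $\R$ contain one generator for each conjugacy class of these subgroups. The translation lengths of elements of $\R$ are at most $1$ and have a positive lower bound.

The set $\R$ is $\Delta$-separated for some $\Delta$, by the following standard argument. Let $z,z'$ be conjugates of elements of $\R$ whose cylinders have a long overlap. Choose $u,v\in\Cyl(z)$ one third and two thirds of the way along it. If the overlap is long compared with $n$, then the points $z^{-i}u$ and $z^{-i}v$, $0\le i\le n$, stay uniformly close to $\Cyl(z')$. So the elements $z^iz'z^{-i}$ move $u$ and $v$ by an amount bounded in terms of the hyperbolicity constant alone. For suitable $n$ and $\Delta$, acylindricity forces two of these elements to coincide, and then $E_{\oG}(z)=E_{\oG}(z')$.

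By Proposition \ref{quot}(1), for large $m$ the quotient of $\oG$ by the normal closure of $\{z^{m!}\mid z\in\R\}$ is injective on $\gamma(X)$. It therefore has cardinality $\aleph_\omega$. But it is generated by the image of $S$, and it kills $x^{n!}$ whenever $x\in X_n$ and $n\ge m$. So its cardinality is at most $\aleph_m$, a contradiction.
\end{ex}

\paragraph{Common quotients.}
We use three results of Minasyan and Osin \cite[Lemmas 4.6 and 4.7, Proposition 3.3]{MO}. We state only the case of the third that we need.
\begin{enumerate}
\item[(M1)] There is a universal $D$ such that every acylindrically hyperbolic $G$ with $K(G)=\{1\}$ has a generating set $X$ and elements $a,b$ of infinite order for which $\{\langle a\rangle,\langle b\rangle\}\h(G,X)$ and the relative Cayley graph is $D$-hyperbolic.
\item[(M2)] Given hyperbolically embedded collections in pairs $(G_i,X_i)$, $i\in I$, with uniformly hyperbolic relative Cayley graphs, their union is hyperbolically embedded in $(\ast_iG_i,\bigcup_iX_i)$.
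\item[(M3)] Suppose that $\{\langle a_i\rangle,\langle b_i\rangle\}_{i\in I}\cup\{\langle u\rangle\}\h(P,X)$, where these subgroups are infinite and $u,v\in X$. Put $Z=X\cup\bigcup_i(\langle a_i\rangle\cup\langle b_i\rangle)$. There is an epimorphism $\eta\colon P\to P_1$ which is injective on $Z\cup\langle u\rangle$, such that $\eta(\langle u\rangle)\h(P_1,\eta(Z))$ and $\eta(u),\eta(v)\in\eta(\langle a_i,b_i\rangle)$ for all $i$.
\end{enumerate}

\begin{thm}\label{common}
Let $G_i$, $i\in I$, be acylindrically hyperbolic groups of cardinality $\kappa$, where $1\le|I|\le\kappa$. Then they have a common acylindrically hyperbolic quotient of cardinality $\kappa$.
\end{thm}

\begin{proof}
We may assume that $K(G_i)=\{1\}$. Choose $X_i,a_i,b_i$ by (M1). Let $F$ be free on $u,v$, and put $P=F\ast(\ast_iG_i)$ and $X=\{u,v\}^{\pm1}\cup\bigcup_iX_i$. By (M2) we can apply (M3), and we obtain $\eta\colon P\to P_1$.

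The subgroup $S=\eta(F)$ lies in every $\eta(G_i)$. It properly contains the infinite hyperbolically embedded subgroup $\eta(\langle u\rangle)$. By \cite[Lemma 5.8]{Hull}, it is therefore suitable with respect to some $\B\supseteq\eta(Z)$. The sets
\[
Y_i=\eta\big((X_i\cup\langle a_i\rangle)\setminus\{1\}\big)\subseteq\B\cap\eta(G_i)
\]
are pairwise disjoint and have cardinality $\kappa$, while $|\B|\le|P|=\kappa$. Apply Theorem \ref{introinterp}, with $N=1$, to a function which maps each $Y_i$ onto $\B$. Since $w(Y_i)\subseteq\eta(G_i)$, every $G_i$ maps onto the resulting quotient. This quotient has cardinality $\kappa$ because $\B$ injects into it.
\end{proof}

\paragraph{SQ-universality.}

\begin{prop}\label{embed}
Let $S\le G$ be suitable, and let $A$ be a group with $|A|=|G|$. There is an epimorphism $\gamma$ from $G$ onto an acylindrically hyperbolic group $\oG$ which contains $A$ as a proper subgroup and satisfies $\oG=\langle A,\gamma(S)\rangle$.
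\end{prop}

\begin{proof}
By Lemma \ref{enlarge}, $S$ is suitable with respect to an infinite generating set $\A$, so $|\A|=|G|$. By Lemmas \ref{basic}(3) and \ref{sep}, there is $h\in S$ of infinite order with $\langle h\rangle\h(G,\A)$. Then $\langle h\rangle\h(G\ast A,\A\cup A)$ by (M2). By Lemma \ref{makeacyl}, $S$ is suitable in $G\ast A$ with respect to some $\B\supseteq\A\cup A$.

Apply Theorem \ref{introinterp} in $G\ast A$, with $N=1$, to a function which maps each of $\A\setminus\{1\}$ and $A\setminus\{1\}$ onto $\B$. Both $G$ and $\langle A,S\rangle$ map onto the quotient. The group $A$ embeds in it, and its image is proper because it is bounded.
\end{proof}

\begin{thm}\label{sq}
If $G$ is acylindrically hyperbolic, then every group of cardinality at most $|G|$ embeds in an acylindrically hyperbolic quotient of $G$.
\end{thm}

\begin{proof}
Embed the given group in a group $A$ of cardinality $|G|$. Apply Proposition \ref{embed} to $G/K(G)$, which is a suitable subgroup of itself.
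\end{proof}

\paragraph{Frattini subgroups.}
The Frattini subgroup $\Phi(G)$ consists of the elements which can be omitted from every generating set of $G$. Every epimorphism $G\to\oG$ maps $\Phi(G)$ into $\Phi(\oG)$.

\begin{thm}\label{fratt}
If $G$ is acylindrically hyperbolic, then $\Phi(G)\le K(G)$.
\end{thm}

\begin{proof}
We may assume that $K(G)=\{1\}$. Fix an acylindrical generating set for which $G$ is non-elementary, and suppose that $\Phi=\Phi(G)\ne\{1\}$. Then $\Phi$ is infinite and normal, so it is non-elementary. The finite subgroup $K_G(\Phi)$ is normal in $G$, and hence trivial. By Lemma \ref{basic}(3), $\Phi$ contains non-commensurable loxodromic elements $h,h'$ with $E_G(h)=\langle h\rangle$. The subgroup $S=\langle h,h'\rangle$ is suitable by Lemmas \ref{sep} and \ref{makeacyl}.

Proposition \ref{embed} gives a quotient $\oG=\langle A,\gamma(h),\gamma(h')\rangle$ in which $A$ is a proper subgroup. But $\gamma(h)$ and $\gamma(h')$ lie in $\Phi(\oG)$, so both can be omitted. Hence $A=\oG$, a contradiction.
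\end{proof}

\end{document}
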